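\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\parskip\medskipamount

\newcommand{\Oct}{\mathscr{O}}
\newcommand{\MS}{\mathscr{M}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\opp}{\equiv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[The natural embedding of the Ree-Tits octagons]{A short proof of the characterisation of the natural embedding of the Ree-Tits octagons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Petit and Van Maldeghem's characterisation of the natural embedding of the Ree-Tits octagons. The polarity is constructed by gluing diagram automorphisms of apartments.
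\end{abstract}

\maketitle

\section{Introduction}

Generalised polygons go back to Tits' work on triality \cite{Tits59}. The octagons among them that come from groups of Lie type belong to the Ree groups of type ${}^2\mathsf{F}_4$ \cite{Tits60,Tits83}, and they are best described inside a geometry of rank $4$. If a metasymplectic space admits a polarity, then its absolute points and lines form a generalised octagon \cite[Theorem~2.5.2]{VMbook}. This is a \emph{Ree-Tits octagon}, and its inclusion in the metasymplectic space is its \emph{natural embedding}. The embedding underlies Sarli's study of root subgroups \cite{Sarli} and Van Maldeghem's axioms for the perfect Ree-Tits octagons \cite{VM98}.

Petit and Van Maldeghem \cite{PVM} recently showed that the natural embedding can be recognised without mentioning a polarity. Let $\Oct$ be a generalised octagon fully embedded in a metasymplectic space $\MS$, and consider the following conditions (see Section~\ref{Sec:Background} for the terminology).
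\begin{itemize}
\item[$(P)$] For each point $x$ of $\Oct$, the lines of $\Oct$ through $x$ lie in a common symp $x^\theta$.
\item[$(S)$] The symplectic pairs of points of $\Oct$ are exactly the pairs at distance $2$.
\item[$(O)$] Some two points of $\Oct$ are opposite in $\MS$.
\item[$(D)$] No symp is disjoint from $\Oct$.
\item[$(D^\star)$] The points of $\Oct$ in any given symp form a single point, a line of $\Oct$, or the union of the lines of $\Oct$ through a point.
\end{itemize}
Their main result and its two variations read as follows.

\begin{thmx}\label{Main}
The embedding of $\Oct$ in $\MS$ is the natural embedding of a Ree-Tits octagon if, and only if, it satisfies $(S)$, $(P)$ and $(D)$.
\end{thmx}

\begin{thmx}\label{Var1}
In Theorem~\ref{Main}, the three conditions can be replaced by $(P)$ and $(D^\star)$.
\end{thmx}

\begin{thmx}\label{Var2}
In Theorem~\ref{Main}, Condition $(S)$ can be replaced by $(O)$.
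\end{thmx}

The proof in \cite{PVM} is a reduction, in three stages, to a theorem on ovoidal subcomplexes of buildings \cite[Theorem~4.33]{Rij}. That theorem supplies the polarity, whose construction is described in \cite{PVM} as highly non-trivial. Here we prove all three theorems, including the construction of the polarity, from the mutual positions of points and symps and elementary properties of apartments. We use no result of \cite{PVM} or \cite{Rij}. Nor do we need coordinates, the Moufang property, or Tits' extension and classification theorems.

The idea is that each ordinary octagon of $\Oct$ spans an apartment of $\MS$, and this apartment carries an obvious polarity. We show that these polarities agree on overlaps and that the apartments cover $\MS$. Agreement comes down to the equivalence of two dual statements about a generalised quadrangle (Lemma~\ref{Lem:Key}), and they are equivalent because both express the same fact about distances in $\Oct$. The covering property also shows at once that the natural embedding satisfies $(D)$ and $(D^\star)$. Moreover, duality replaces the case-by-case comparison of the symps $x^\theta$ made in \cite{PVM}.

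Several ingredients are borrowed. Sections~\ref{Sec:Pseudo} and~\ref{Sec:Ovoidal} are condensed versions of arguments in \cite{PVM}, and the deduction of $(S)$ from $(D^\star)$ is taken from there. The notion of an ovoidal embedding is that of \cite{Rij}, and Section~\ref{Sec:Polarity} reproves what \cite{PVM} takes from that work. We know \cite{Rij} only through the account in \cite{PVM}, so the two proofs may have ideas in common. Recognising the ambient space by distances in the octagon is the theme of \cite{VM98}. Lifting galleries from an embedded polygon is standard; compare \cite{Struyve}. Passing between apartments by exchanging halves is familiar from the theory of Moufang polygons.

\textbf{Structure of the paper.}
Section~\ref{Sec:Background} lists the standard facts that we use. In Section~\ref{Sec:Pseudo} we show that, given $(P)$, each of $(S)$ and $(O)$ makes the embedding pseudo-isometric. In Section~\ref{Sec:Ovoidal} we add $(D)$ and find that the embedding is ovoidal. In Section~\ref{Sec:Polarity} we construct the polarity of an ovoidal embedding. Section~\ref{Sec:ReeTits} concludes the proofs.

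\section{Background}\label{Sec:Background}

\begin{definition}[\bf Generalised Octagon]
A \emph{generalised octagon} is a point-line geometry whose incidence graph has diameter $8$, girth $16$ and all valencies at least $3$. A \emph{cycle} is a $16$-cycle of this graph, and two elements are \emph{antipodal} if their distance in this graph is $8$.
\end{definition}

Any two flags lie in a cycle. Two antipodal elements are joined by exactly one path of length $8$ through each neighbour of either. Hence a path of length $9$ lies in a unique cycle, and so does a path $u,v,u'$ together with an element antipodal to $v$.

We write $d$ for the distance in the collinearity graph, and $N(x)$ for the set of points at distance at most $1$ from $x$. A \emph{walk} is a sequence of points $x_0,x_1,\dots$ with $d(x_i,x_{i+1})=1$ in which consecutive lines $x_ix_{i+1}$ are distinct. In a walk, $d(x_0,x_k)=k$ for $k\le4$, and the lines $x_0x_1$ and $x_4x_5$ are antipodal. Each point of one of these lines is at distance $3$ from one point of the other, and at distance $4$ from the rest.

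\begin{definition}[\bf Metasymplectic Space]
A \emph{metasymplectic space} $\MS$ is the geometry of \emph{points}, \emph{lines}, \emph{planes} and \emph{symps} given by the four types of vertices of a thick building of type $\mathsf{F}_4$; see \cite[10.13]{Tits74}. Reversing the types gives the \emph{dual} metasymplectic space $\overline{\MS}$. A \emph{polarity} is an isomorphism $\MS\to\overline{\MS}$ of order $2$, and an element is \emph{absolute} if it is incident with its image.
\end{definition}

We identify elements with their point sets. Each symp is a subspace and a polar space of rank $3$. Dually, the symps and planes through a point are the points and lines of a polar space of rank $3$, and those through a line form a projective plane. The lines and planes through a point $x$ in a symp $\Sigma$ are the points and lines of a generalised quadrangle $Q(x,\Sigma)$. We write $x\perp y$ if $x$ and $y$ are collinear, allowing $x=y$, and $x^\perp=\{y: y\perp x\}$. For the next lemma, see \cite{Cohen} or \cite[p.~80]{VMbook}.

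\begin{lemma}[\bf Mutual Positions]\label{Lem:Pos}\leavevmode
\begin{enumerate}
\item[(i)] Two non-collinear points $x,y$ are of exactly one of three kinds. They are \emph{symplectic} if they lie in a common symp; this symp $x\diamond y$ is unique and contains $x^\perp\cap y^\perp$. They are \emph{special} if $x^\perp\cap y^\perp$ is a single point $[x,y]$. They are \emph{opposite}, written $x\opp y$, if $x^\perp\cap y^\perp$ is empty.
\item[(ii)] Two distinct symps are disjoint, or meet in a point, or meet in a plane. In the last case they are called \emph{adjacent}.
\item[(iii)] A point $x$ outside a symp $\Sigma$ is either \emph{close} to $\Sigma$ or \emph{far} from $\Sigma$. If it is close, then $x^\perp\cap\Sigma$ is a line $\ell$; a point of $\Sigma\setminus\ell$ is symplectic to $x$ if it is collinear with all of $\ell$, and special to $x$ otherwise. If it is far, then a unique point $p\in\Sigma$ is symplectic to $x$; any other point of $\Sigma$ is special to $x$ if it is collinear with $p$, and opposite $x$ otherwise.
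\end{enumerate}
\end{lemma}

\begin{corollary}\label{Cor:Pos}\leavevmode
\begin{enumerate}
\item[(i)] A point collinear with some point of a symp $\Sigma$ is opposite no point of $\Sigma$.
\item[(ii)] A point opposite some point of a line is special to one point of that line and opposite all the others.
\item[(iii)] If $\Sigma\cap\Sigma'$ is a plane, then each $y\in\Sigma'\setminus\Sigma$ is close to $\Sigma$, and $y^\perp\cap\Sigma$ lies in that plane.
\item[(iv)] If $\Sigma\cap\Sigma'=\{p\}$, then each $y\in\Sigma'\setminus p^\perp$ is far from $\Sigma$, and hence opposite all points of $\Sigma\setminus p^\perp$.
\end{enumerate}
\end{corollary}
\begin{proof}
Parts (i) and (iii) are immediate, and (ii) follows by placing the line in a symp. In (iv), if $y$ were close to $\Sigma$, then the line $y^\perp\cap\Sigma$ would lie in $p^\perp$, and hence in $y\diamond p=\Sigma'$.
\end{proof}

We also need some elementary building theory \cite[Chapters~4 and~5]{AB}. Apartments and residues are viewed as sets of chambers. A gallery is minimal precisely when its type is a reduced word, and it is then determined by its ends and its type. Opposite chambers lie in a unique apartment. An apartment $A$ contains all minimal galleries between its chambers, and the projections of its chambers onto the residues that it meets. A wall of $A$ \emph{cuts} a residue $R$ if it separates two chambers of $R\cap A$.

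\begin{lemma}[\bf Projections]\label{Lem:Proj}
Let $R$ be a residue meeting an apartment $A$.
\begin{enumerate}
\item[(i)] Let $\bar R$ be a residue opposite $R$ and meeting $A$, let $D\in A$, and put $E=\proj_RD$. Then $D$ lies on a minimal gallery from $E$ to $\proj_{\bar R}E$.
\item[(ii)] If $P$ is a panel meeting $A$ whose wall cuts $R$, then $\proj_R$ maps $P$ bijectively onto a panel in $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A wall separating $E$ from $D$ does not cut $R$, so it separates $R\cap A$ from $\bar R\cap A$.

(ii) For any two residues $P$ and $R$, the sets $\proj_PR$ and $\proj_RP$ are residues, and the projections between them are mutually inverse and preserve adjacency \cite[Chapter~21]{MPW}. Here $\proj_PR$ contains two chambers, so it is all of $P$.
\end{proof}

Let $W=\langle s_1,s_2,s_3,s_4\rangle$ be the Weyl group of type $\mathsf{F}_4$, where $s_1,s_2,s_3,s_4$ change the point, line, plane and symp of a chamber, respectively. Its longest element $w_0$ is central and has length $24$, and an apartment has $24$ points. Let $\sigma$ be the automorphism $s_i\mapsto s_{5-i}$ of $W$. Its fixed group $W^\sigma$ is dihedral of order $16$, generated by $r=s_1s_4$ and $r'=s_2s_3s_2s_3$ \cite[Chapter~13]{Carter}. The central involution of $W^\sigma$ is $w_0$, so
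\begin{equation}\label{Eq:w0}
w_0=(rr')^4=(r'r)^4,
\end{equation}
and these words of length $24$ are reduced.

\textbf{Standing Hypothesis and Conventions.}
From now on $\Oct$ is \emph{fully embedded} in $\MS$: its points are points of $\MS$, and its lines, as point sets, are lines of $\MS$. The embedding is \emph{natural} if $\Oct$ consists of all absolute points and lines of some polarity of $\MS$. Distances, walks and cycles refer to $\Oct$. The terms of Lemma~\ref{Lem:Pos} refer to $\MS$, and we use that lemma without further mention.

\section{Pseudo-isometric embeddings}\label{Sec:Pseudo}

\begin{definition}[\bf Pseudo-isometric Embedding]
The embedding is \emph{pseudo-isometric} if points at distance $1$, $2$, $3$, $4$ are collinear, symplectic, special, opposite, respectively.
\end{definition}

\begin{theorem}\label{Thm:Pseudo}
Assume $(P)$. Then each of $(S)$ and $(O)$ holds if, and only if, the embedding is pseudo-isometric.
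\end{theorem}

A pseudo-isometric embedding clearly satisfies $(S)$ and $(O)$. The next two lemmas give the converse. We assume $(P)$ throughout this section.

\begin{lemma}\label{Lem:OtoPseudo}
If $(O)$ holds, then the embedding is pseudo-isometric.
\end{lemma}
\begin{proof}
In a walk we have $x_0,x_2\in x_1^\theta$ and $x_3\perp x_2$. By Corollary~\ref{Cor:Pos}(i), points at distance at most $3$ are therefore not opposite. Corollary~\ref{Cor:Pos}(ii) now gives:
\begin{itemize}
\item[$(*)$] if a point $y$ of $\Oct$ is opposite some point of a line of $\Oct$, then it is special to the point of that line nearest to $y$, and opposite all the others.
\end{itemize}
Suppose that $x_0\opp x_4$ in a walk $x_0,\dots,x_5$. Choose $u\in x_0x_1$ at distance $4$ from both $x_4$ and $x_5$. Three applications of $(*)$ give $u\opp x_4$, $u\opp x_5$ and $x_1\opp x_5$. So opposition propagates along walks.

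Call a cycle \emph{good} if its points at distance $4$ are opposite. By $(O)$ and propagation, some cycle is good. A cycle sharing a flag with a good cycle is good, because a walk can pass from one to the other through that flag. Any two cycles share flags with a common third cycle. So all cycles are good, and $x_0\opp x_4$ in every walk.

By $(*)$, the points $x_0$ and $x_3$ are then special. Since $x_2,x_4\in x_3^\theta$, Corollary~\ref{Cor:Pos}(i) gives $x_0\not\perp x_2$. As $x_0,x_2\in x_1^\theta$, these two points are symplectic.
\end{proof}

\begin{lemma}\label{Lem:StoO}
If $(S)$ holds, then so does $(O)$.
\end{lemma}
\begin{proof}
Suppose that no two points of $\Oct$ are opposite, and let $x_0,\dots,x_7$ be the points of an arbitrary cycle, in order.

We first show that points at distance $3$ or $4$ are special. By $(S)$, it suffices to exclude collinearity. If $x_0\perp x_3$, then $x_1\diamond x_3$ contains the line $x_0x_1$, and $x_3$ is symplectic to a third point of that line, contrary to $(S)$. So points at distance $3$ are special. If $x_0\perp x_4$, then $x_4$, being special to $x_1$, is close to $x_1^\theta$, and $x_0$ lies on the line $x_4^\perp\cap x_1^\theta$. Since $x_2$ is symplectic to $x_4$, we get $x_2\perp x_0$, again contrary to $(S)$.

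Next we claim:
\begin{itemize}
\item[$(**)$] no point $c\in x_1^\theta\cap x_0^\perp\cap x_1^\perp$ is collinear with a point $y$ of $x_4x_5$.
\end{itemize}
Indeed, $y$ is special to all points of $x_0x_1$. If $y\perp c$, then $y^\perp\cap x_1^\theta$ is a line $\ell$ through $c$. Some point of $x_0x_1$ is collinear with a second point of $\ell$, hence with all of $\ell$. That point is not special to $y$, a contradiction.

The symps $x_1^\theta$ and $x_3^\theta$ both contain $x_2$. They share a plane, for otherwise $x_0\opp x_4$ by Corollary~\ref{Cor:Pos}(iv). This plane meets $x_0^\perp\cap x_4^\perp$, so it contains $m=[x_0,x_4]$. Thus $m\in x_1^\theta$, and the other half of the cycle gives $m\in x_5^\theta$. By $(**)$ and its shift by four indices, $m$ is collinear with neither $x_1$ nor $x_5$. As $x_1\not\opp x_5$, Corollary~\ref{Cor:Pos}(iv) shows that $x_1^\theta$ and $x_5^\theta$ share a plane. This plane contains a point $c\in x_0^\perp\cap x_1^\perp$. In the polar space $x_5^\theta$, the point $c$ is collinear with a point of $x_4x_5$, contradicting $(**)$.
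\end{proof}

This proves Theorem~\ref{Thm:Pseudo}. We record a consequence.

\begin{corollary}\label{Cor:PointSymp}
Let the embedding be pseudo-isometric, and let $x,y$ be points of $\Oct$.
\begin{enumerate}
\item[(i)] The point $y$ lies in, is close to, or is far from $x^\theta$ according as $d(x,y)\le1$, $d(x,y)=2$ or $d(x,y)\ge3$.
\item[(ii)] If $d(x,y)=1$, then $x^\theta$ and $y^\theta$ are adjacent. If $d(x,y)=2$, then they meet only in the point between $x$ and $y$.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) If $d(x,y)=2$, then $y$ is collinear with one point of $N(x)$ and special to another. If $d(x,y)\ge3$, then $y$ is opposite a point of $N(x)$.

(ii) In the first case the symps share a line, and they are distinct by (i). In the second case $y^\theta$ contains a point far from $x^\theta$, so the symps are neither equal nor adjacent.
\end{proof}

\begin{remark}
It is shown in \cite{PVM} that $(S)$ implies pseudo-isometry even without $(P)$. Theorems~\ref{Main}--\ref{Var2} do not require this.
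\end{remark}

\section{Ovoidal embeddings}\label{Sec:Ovoidal}

An \emph{ovoid} of a generalised quadrangle is a set of points meeting every line exactly once. A \emph{spread} is the dual notion.

\begin{definition}[\bf Ovoidal Embedding]\label{Def:Ovoidal}
The embedding is \emph{ovoidal} if one can assign a symp $x^\theta$ to each point $x$ of $\Oct$, and a plane $L^\theta$ to each line $L$ of $\Oct$, such that:
\begin{itemize}
\item[(V1)] $L\subseteq L^\theta\subseteq x^\theta$ whenever $x\in L$;
\item[(V2)] $\theta$ maps the points of $L$ bijectively onto the symps through $L^\theta$;
\item[(V3)] the lines $L$ of $\Oct$ through $x$ form an ovoid of $Q_x:=Q(x,x^\theta)$, and the corresponding planes $L^\theta$ form a spread of $Q_x$.
\end{itemize}
\end{definition}

\begin{theorem}\label{Thm:Ovoidal}
A pseudo-isometric embedding satisfying $(P)$ and $(D)$ is ovoidal.
\end{theorem}

We assume these hypotheses in this section, and use Corollary~\ref{Cor:PointSymp} freely.

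\begin{lemma}\label{Lem:Ovoid}
The lines of $\Oct$ through a point $x$ form an ovoid of $Q_x$.
\end{lemma}
\begin{proof}
No two of these lines are coplanar, as points at distance $2$ are symplectic. Let $\pi$ be a plane of $x^\theta$ through $x$. Choose a plane $\pi'$ of $x^\theta$ meeting $\pi$ in a line $\ell$ not through $x$, so that $x^\perp\cap\pi'=\ell$. By $(D)$, a second symp through $\pi'$ contains a point $y$ of $\Oct$. If $y\in\pi'$, put $z=y$. Otherwise $y$ is close to $x^\theta$, so $d(x,y)=2$, and the point $z$ between $x$ and $y$ lies in $y^\perp\cap x^\theta\subseteq\pi'$. In both cases $z\in N(x)\cap\pi'\subseteq\ell$, and $xz$ is a line of $\Oct$ in $\pi$.
\end{proof}

\begin{lemma}\label{Lem:Plane}
Let $x$ be a point of $\Oct$, and let $p\in x^\theta\cap x^\perp$ be a point not in $\Oct$. Then $p\in z^\theta$ for some $z$ with $d(x,z)=1$. All such $z$ lie on one line $L$ of $\Oct$ through $x$, and every symp through the plane $\langle p,L\rangle$ is the image under $\theta$ of a point of $L$.
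\end{lemma}
\begin{proof}
Let $\Sigma$ be any symp with $\Sigma\cap x^\theta=\{p\}$. By $(D)$, it contains a point $y$ of $\Oct$. Suppose that $y\not\perp p$. Then $y$ is far from $x^\theta$ and special to $x$, so $d(x,y)=3$. Hence a point of $N(x)$ is symplectic to $y$. That point must be $p$, which is not in $\Oct$.

So $y\perp p$. Then $y$ is close to $x^\theta$ and $d(x,y)=2$. If $z$ is the point between $x$ and $y$, then $z^\theta=x\diamond y$ contains $p$. It thus shares the line $py$ with $\Sigma$.

If $z,z'\in N(x)\setminus\{x\}$ lie on different lines through $x$, then $z^\theta\cap z'^\theta=\{x\}$. So the line $L=xz$ depends only on $p$, and so does the plane $\pi=x^\theta\cap z^\theta=\langle p,L\rangle$.

Now consider the polar space of symps through $p$, in which $\pi$ is a line through the point $x^\theta$. We have shown that each point $\Sigma$ not collinear with $x^\theta$ is collinear with a point $z^\theta$ of this line, where $z\in L$. Every point of the line other than $x^\theta$ is the unique point on it collinear with some such $\Sigma$. The last assertion follows.
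\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Ovoidal}]
Let $L$ be a line of $\Oct$. The symps $z^\theta$, $z\in L$, are distinct, and they form a set $X$ of points in the projective plane of symps through $L$. For distinct $x,y\in L$, choose $p\in(x^\theta\cap y^\theta)\setminus L$. Since $N(x)\cap N(y)=L$, the point $p$ is not in $\Oct$. By Lemma~\ref{Lem:Plane}, all symps through $x^\theta\cap y^\theta$ belong to $X$. So $X$ is a subspace.

Take $w\in N(x)\setminus L$. Some plane of $x^\theta$ through $L$ shares a line with the plane $x^\theta\cap w^\theta$. A symp other than $x^\theta$ through the former plane is not in $X$, because $z^\theta\cap w^\theta=\{x\}$ for $z\in L\setminus\{x\}$. So $X$ is a proper subspace, and hence a line. In other words, $X$ consists of all symps through some plane $L^\theta\supseteq L$. This gives (V1) and (V2).

The planes $L^\theta$ with $x\in L$ cover $x^\theta\cap x^\perp$ by Lemma~\ref{Lem:Plane}. Two of them meet only in $x$, by Corollary~\ref{Cor:PointSymp}(ii). With Lemma~\ref{Lem:Ovoid}, this gives (V3).
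\end{proof}

\section{The polarity}\label{Sec:Polarity}

\begin{theorem}\label{Thm:Polarity}
An ovoidal embedding is natural. Moreover, it is pseudo-isometric and satisfies $(P)$ and $(D^\star)$.
\end{theorem}

In this section we assume only that the embedding is ovoidal.

Each flag $\{x,L\}$ of $\Oct$ gives a chamber $\{x,L,L^\theta,x^\theta\}$. For a point or line $v$ of $\Oct$, let $R_v$ be the residue formed by the chambers containing $v$ and $v^\theta$. Thus $R_x$ is the set of flags of $Q_x$, and $R_L$ consists of the chambers $\{y,L,L^\theta,z^\theta\}$ with $y,z\in L$. By (V2) and (V3), distinct flags through $v$ give opposite chambers of $R_v$. Their Weyl distance is $r$ if $v$ is a line, and $r'$ if $v$ is a point.

\begin{lemma}\label{Lem:Apt}
The $16$ chambers given by a cycle $\gamma$ lie in a unique apartment $A_\gamma$. This apartment has a type-reversing automorphism $\theta_\gamma$ of order $2$ whose fixed chambers are exactly these $16$. Every wall of $A_\gamma$ cuts $R_v$ for some $v\in\gamma$, and antipodal elements of $\gamma$ give opposite residues.
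\end{lemma}
\begin{proof}
Let $C_0,\dots,C_{15}$ be the chambers, in order. Consecutive Weyl distances alternate between $r$ and $r'$. By \eqref{Eq:w0}, the chambers $C_i$ and $C_{i+8}$ are opposite, and each half of the cycle lies on a minimal gallery from $C_0$ to $C_8$. So all $C_i$ lie in the apartment $A_\gamma$ spanned by $C_0$ and $C_8$. Identify $A_\gamma$ with $W$ so that $C_0=1$. Then the $C_i$ are the elements of $W^\sigma$, and we take $\theta_\gamma=\sigma$. Finally, every wall separates $C_0$ from $C_8$, and hence some $C_i$ from $C_{i+1}$.
\end{proof}

Clearly $\theta_\gamma$ interchanges $v$ and $v^\theta$ for each $v\in\gamma$. Any two elements of $\Oct$ lie in a cycle, so $\theta$ is injective. Since (V1)--(V3) are self-dual, $\theta$ is an ovoidal embedding of $\Oct$ in $\overline{\MS}$, with the same apartments $A_\gamma$ and the same maps $\theta_\gamma$. We may therefore dualise everything that we prove.

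Condition $(P)$ follows from (V1), and $(O)$ holds because $C_0$ and $C_8$ are opposite. By Lemma~\ref{Lem:OtoPseudo}, the embedding and its dual are both pseudo-isometric. In particular, Corollary~\ref{Cor:PointSymp} applies, and $x^\theta\cap y^\theta=\varnothing$ when $d(x,y)\ge3$.

\begin{lemma}\label{Lem:Points}
For each point $p$ of $A_\gamma$, the set $T(p)$ of points $y$ of $\Oct$ with $p\in y^\theta$ equals $N(x)$, $L$ or $\{x\}$, for some point $x$ or line $L$ of $\gamma$. Consequently, if $A_\gamma$ and $A_{\gamma'}$ share a point, then $\gamma$ and $\gamma'$ share an element.
\end{lemma}
\begin{proof}
For a point $x$ of $\gamma$, we have $T(x)=N(x)$. The apartment also contains a point $p\in x^\theta\setminus x^\perp$. For $y\ne x$ we have $x^\theta\cap y^\theta\subseteq x^\perp$, so $T(p)=\{x\}$.

For a line $L$ of $\gamma$, the apartment contains a point $p\in L^\theta\setminus L$. Then $L\subseteq T(p)$, and $p$ is not in $\Oct$. By Corollary~\ref{Cor:PointSymp}(ii), the points of $T(p)$ are at mutual distance at most $1$. So $T(p)=L$.

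We have found $8+8+8$ distinct points, and these are all the points of $A_\gamma$.
\end{proof}

Let $L,M$ be distinct lines of $\Oct$ through $x$. In the quadrangle $Q_x$, define
\begin{align*}
\lambda(L,M)&=\text{the point on $L^\theta$ collinear with $M$},\\
\mu(L,M)&=\text{the line through $L$ concurrent with $M^\theta$}.
\end{align*}
Duality interchanges $\lambda$ and $\mu$. If $\gamma$ contains $L$ and $M$, then $A_\gamma\cap R_x$ is the ordinary quadrangle
\begin{equation}\label{Eq:Quad}
L,\ L^\theta,\ \lambda(L,M),\ \mu(M,L),\ M,\ M^\theta,\ \lambda(M,L),\ \mu(L,M),
\end{equation}
and $\theta_\gamma$ interchanges $\lambda(L,M)$ and $\mu(L,M)$. The following lemma is the heart of the proof.

\begin{lemma}\label{Lem:Key}
Let $L,M,M'$ be lines of $\Oct$ through $x$, with $M,M'\ne L$. Then $\lambda(L,M)=\lambda(L,M')$ if, and only if, $\mu(L,M)=\mu(L,M')$.
\end{lemma}
\begin{proof}
Choose a walk $x,x_1,x_2,x_3$ with $x_1\in L$, and put $Z=N(x_3)\setminus x_2x_3$. We show that $\lambda(L,M)=\lambda(L,M')$ is equivalent to the following statement.
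\begin{itemize}
\item[$(\dagger)$] Some $y\in M\setminus\{x\}$ and $y'\in M'\setminus\{x\}$ are at distance $4$ from exactly the same points of $Z$.
\end{itemize}
Since $(\dagger)$ involves only $\Oct$, it is then also equivalent to $\mu(L,M)=\mu(L,M')$, by duality.

\emph{Two planes.} The point $x$ is close to $x_2^\theta$, which contains $x_3$, so $[x,x_3]\in x_2^\theta$. Dually, the unique symp $\Sigma$ adjacent to both $x^\theta$ and $x_3^\theta$ contains $x_2$. The planes $\pi=\Sigma\cap x^\theta$ and $\pi'=\Sigma\cap x_3^\theta$ are disjoint, and $x_2\in\pi'$. Neither $x$ nor $x_3$ lies in $\Sigma$, since $x$ is far from $x_3^\theta$ and $x_3$ is far from $x^\theta$. Let $\ell$ be the line $x^\perp\cap\Sigma\subseteq\pi$. As $x_2$ is symplectic to $x$, we have $\ell=x_2^\perp\cap\pi$. Hence $\ell\subseteq x\diamond x_2=x_1^\theta$, and so $L^\theta=\langle x,\ell\rangle$.

\emph{The points of $Z$.} A point $z\in Z$ is opposite $x$, so it is far from $x^\theta$ and not in $\Sigma$. It is collinear with a line of $\pi'$. The point $p_z\in\pi$ collinear with that line is symplectic to $z$. Therefore, for $y\in N(x)$,
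\begin{equation}\label{Eq:pz}
d(y,z)=4\iff y\not\perp p_z .
\end{equation}
Taking $y=x$ gives $p_z\notin\ell$.

Conversely, every $p\in\pi\setminus\ell$ is of the form $p_z$. Indeed, the line $m=p^\perp\cap\pi'$ does not contain $x_2$. Let $\alpha\ne\pi'$ be a plane of $x_3^\theta$ through $m$. Some line of $\alpha$ spans a plane with $x_3$, so by (V3) the plane $\alpha$ contains a point $z\in N(x_3)$. If $z$ were on $x_2x_3$, it would be collinear with $x_2$ and with all of $m$, and would lie in $\pi'\cap\alpha=m$. But the line $x_2x_3$ meets $\pi'$ only in $x_2\notin m$. So $z\in Z$ and $p_z=p$.

\emph{Conclusion.} By \eqref{Eq:pz}, statement $(\dagger)$ says that $y^\perp\cap\pi$ and $y'^\perp\cap\pi$ agree outside $\ell$, for some $y\in M\setminus\{x\}$ and $y'\in M'\setminus\{x\}$. Let $c$ be the point in which the line $\lambda(L,M)$ of $\MS$ meets $\ell$. Each $y\in M\setminus\{x\}$ satisfies $y^\perp\cap\ell=\{c\}$, and each point of $\pi\setminus\ell$ is collinear with one such $y$. So the sets $y^\perp\cap\pi$ are exactly the lines of $\pi$ through $c$ other than $\ell$. The same holds for $M'$ and the corresponding point $c'$. Thus $(\dagger)$ holds if, and only if, $c=c'$, that is, $\lambda(L,M)=\lambda(L,M')$.
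\end{proof}

\begin{corollary}\label{Cor:Local}
If $v\in\gamma\cap\gamma'$, then $\theta_\gamma$ and $\theta_{\gamma'}$ agree on $R_v\cap A_\gamma\cap A_{\gamma'}$.
\end{corollary}
\begin{proof}
If $v$ is a line $L$, then both maps send $\{y,L,L^\theta,z^\theta\}$ to $\{z,L,L^\theta,y^\theta\}$. Let $v$ be a point $x$. By duality, it suffices to consider a point $a$ of $Q_x$ lying in both apartments. It is on a unique line $L^\theta$ of the spread, and \eqref{Eq:Quad} shows that $L\in\gamma\cap\gamma'$. Either $a=L$, and both images are $L^\theta$, or $a=\lambda(L,M)=\lambda(L,M')$ with $M\in\gamma$ and $M'\in\gamma'$. In the second case the images agree by Lemma~\ref{Lem:Key}.
\end{proof}

\begin{lemma}\label{Lem:Exchange}
Let $\gamma$ and $\gamma'$ share two antipodal elements $v,\bar v$. If $D\in A_\gamma$ and $\proj_{R_v}D\in A_{\gamma'}$, then $D\in A_{\gamma'}$ and $\theta_\gamma(D)=\theta_{\gamma'}(D)$.
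\end{lemma}
\begin{proof}
The chambers $E=\proj_{R_v}D$ and $\bar E=\proj_{R_{\bar v}}E$ lie in both apartments. By Lemma~\ref{Lem:Proj}(i), some minimal gallery from $E$ to $\bar E$ passes through $D$, and it also lies in both. Its images under $\theta_\gamma$ and $\theta_{\gamma'}$ are minimal galleries of the same type. They have the same ends by Corollary~\ref{Cor:Local}, so they coincide.
\end{proof}

\begin{lemma}\label{Lem:Agree}
For any cycles $\gamma,\gamma'$ and any chamber $D\in A_\gamma\cap A_{\gamma'}$, we have $\theta_\gamma(D)=\theta_{\gamma'}(D)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{Lem:Points}, we can write $\gamma'=(v_i)_{i\in\mathbb{Z}/16\mathbb{Z}}$ with $v_0\in\gamma$. Put $\gamma_0=\gamma$. Suppose, for some $k$ with $0\le k\le8$, that the cycle $\gamma_k$ contains $v_0,\dots,v_k$ and that $D\in A_{\gamma_k}$. Let $\gamma_{k+1}$ be the cycle through $v_{k-1},v_k,v_{k+1}$ and the element of $\gamma_k$ antipodal to $v_k$. If $k\ge1$, it shares with $\gamma_k$ the half that starts with $v_k,v_{k-1}$. In every case it contains $v_0,\dots,v_{k+1}$.

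The apartments $A_{\gamma_{k+1}}$ and $A_{\gamma'}$ have the same intersection with $R_{v_k}$, and this intersection contains $\proj_{R_{v_k}}D$. By Lemma~\ref{Lem:Exchange}, we have $D\in A_{\gamma_{k+1}}$ and $\theta_{\gamma_{k+1}}(D)=\theta_{\gamma_k}(D)$. Finally, $\gamma_9$ contains $v_0,\dots,v_9$, so $\gamma_9=\gamma'$.
\end{proof}

\begin{lemma}\label{Lem:Cover}
Let $P$ be a panel meeting $A_\gamma$, and let $D\in P$. Then some $A_{\gamma'}$ contains both $D$ and a chamber of $P\cap A_\gamma$.
\end{lemma}
\begin{proof}
We may assume that $D\notin A_\gamma$. Choose $v\in\gamma$ such that the wall of $P$ cuts $R_v$. By Lemma~\ref{Lem:Proj}(ii), projection maps $P$ bijectively onto a panel $P'$ in $R_v$, and it maps $P\cap A_\gamma$ onto $P'\cap A_\gamma$. Let $F\notin A_\gamma$ be the image of $D$. We claim that there are distinct elements $u,u'$ of $\Oct$ incident with $v$ such that the apartment of $R_v$ spanned by the chambers of $\{v,u\}$ and $\{v,u'\}$ contains $F$ and a chamber $E\in P'\cap A_\gamma$.

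If $v$ is a line $L$, then $F=\{y,L,L^\theta,z^\theta\}$, where exactly one of $y,z$ is in $\gamma$. We take $\{u,u'\}=\{y,z\}$.

Let $v$ be a point $x$. By duality, we may assume that $P'$ consists of the flags of $Q_x$ on a point $a$. By \eqref{Eq:Quad}, this point lies on $L^\theta$ for a line $L$ of $\gamma$ through $x$. Put $E=\{a,L^\theta\}$, and write $F=\{a,B\}$, so that $B\ne L^\theta$. If $a\ne L$, let $M$ be the point of the ovoid on $B$; then $a=\lambda(L,M)$ and $B=\mu(M,L)$. If $a=L$, let $M^\theta$ be the line of the spread through a second point of $B$; then $B=\mu(L,M)$. By \eqref{Eq:Quad}, we can take $\{u,u'\}=\{L,M\}$. This proves the claim.

Let $\gamma'$ be the cycle through $u,v,u'$ and the element of $\gamma$ antipodal to $v$. By Lemma~\ref{Lem:Exchange}, the chamber of $P\cap A_\gamma$ that projects to $E$ lies in $A_{\gamma'}$. The other chamber of $P\cap A_{\gamma'}$ projects to the other chamber of $P'\cap A_{\gamma'}$, which is $F$. So it is $D$.
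\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Polarity}]
By Lemma~\ref{Lem:Cover} and connectedness, every chamber lies in some $A_\gamma$. By Lemma~\ref{Lem:Agree}, the maps $\theta_\gamma$ combine to a permutation $\Theta$ of order $2$ of the chambers. If a panel $P$ of type $s_i$ meets $A_\gamma$, then $\Theta(P\cap A_\gamma)$ lies in a panel of type $s_{5-i}$. Lemma~\ref{Lem:Cover} shows that all of $\Theta(P)$ lies in that panel. Hence $\Theta$ is a polarity of $\MS$. It extends $\theta$, so the points and lines of $\Oct$ are absolute.

Conversely, let $v$ be an absolute point or line, and choose $A_\gamma$ containing it. The residue of the flag $\{v,\Theta(v)\}$ meets $A_\gamma$ and is stabilised by $\Theta$. Projecting a fixed chamber of $A_\gamma$ onto it gives a fixed chamber of $A_\gamma$ containing $v$. By Lemma~\ref{Lem:Apt}, we have $v\in\gamma$. So the embedding is natural.

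Pseudo-isometry and $(P)$ were noted above. Since every symp lies in some $A_\gamma$, Condition $(D^\star)$ is the dual of Lemma~\ref{Lem:Points}.
\end{proof}

\section{The Ree-Tits octagons}\label{Sec:ReeTits}

The following lemma is well known; compare the proof of \cite[Theorem~2.5.2]{VMbook}.

\begin{lemma}\label{Lem:Natural}
A natural embedding is ovoidal.
\end{lemma}
\begin{proof}
Let $\theta$ be the polarity. Conditions (V1) and (V2) are clear. By (V1), the lines of $\Oct$ through $x$ are the absolute points of the polarity that $\theta$ induces on $Q_x$.

Let $B$ be a line of $Q_x$. An absolute point $a$ on $B$ gives a chain of incident elements $B,a,a^\theta,B^\theta$. If $B^\theta$ is on $B$, then $B^\theta$ is absolute, and it is the only such point $a$, as the incidence graph of $Q_x$ has no $4$-cycles. Otherwise there is a unique path $B,a,B',B^\theta$. It is reversed by $\theta$, so $B'=a^\theta$, and $a$ is the only absolute point on $B$. Thus the absolute points form an ovoid, and their images form a spread.
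\end{proof}

\begin{proof}[Proof of Theorems~\ref{Main}, \ref{Var1} and~\ref{Var2}]
By Lemma~\ref{Lem:Natural} and Theorem~\ref{Thm:Polarity}, a natural embedding is pseudo-isometric and satisfies $(P)$ and $(D^\star)$. It therefore satisfies all five conditions.

Conversely, assume $(P)$, $(D)$ and one of $(S)$ and $(O)$. The embedding is pseudo-isometric by Theorem~\ref{Thm:Pseudo}, ovoidal by Theorem~\ref{Thm:Ovoidal}, and natural by Theorem~\ref{Thm:Polarity}. This proves Theorems~\ref{Main} and~\ref{Var2}.

For Theorem~\ref{Var1}, assume $(P)$ and $(D^\star)$. Then $(D)$ holds, and it remains to check $(S)$. By $(D^\star)$, symplectic points of $\Oct$ are at distance $2$. Let $x,z,y$ be a walk. The points $x,y\in z^\theta$ are collinear or symplectic. If they were collinear, some symp would contain the line $xy$ but not $z$. By $(D^\star)$, however, a symp containing $x$ and $y$ meets $\Oct$ in $N(z)$. So $x$ and $y$ are symplectic.
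\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} P. Abramenko and K. S. Brown, \emph{Buildings: Theory and Applications}, Graduate Texts in Mathematics 248, Springer, 2008.

\bibitem{Carter} R. W. Carter, \emph{Simple Groups of Lie Type}, Wiley, 1972.

\bibitem{Cohen} A. M. Cohen, An axiom system for metasymplectic spaces, \emph{Geom. Dedicata} 12 (1982), 417--433.

\bibitem{MPW} B. M\"uhlherr, H. P. Petersson and R. M. Weiss, \emph{Descent in Buildings}, Annals of Mathematics Studies 190, Princeton University Press, 2015.

\bibitem{PVM} S. Petit and H. Van Maldeghem, The natural embedding of the Ree-Tits Octagon, arXiv:2607.18560 (2026).

\bibitem{Rij} Rijpert (2025), work on ovoidal subcomplexes of buildings of type $\mathsf{F}_4$, as cited in \cite[Sections~1 and~6]{PVM}.

\bibitem{Sarli} J. Sarli, The geometry of root subgroups in Ree groups of type ${}^2F_4$, \emph{Geom. Dedicata} 26 (1988), 1--28.

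\bibitem{Struyve} K. Struyve, Quadrangles embedded in metasymplectic spaces, arXiv:0909.4960 (2009).

\bibitem{Tits59} J. Tits, Sur la trialit\'e et certains groupes qui s'en d\'eduisent, \emph{Publ. Math. IH\'ES} 2 (1959), 13--60.

\bibitem{Tits60} J. Tits, Les groupes simples de Suzuki et de Ree, \emph{S\'eminaire Bourbaki}, expos\'e 210 (1960).

\bibitem{Tits74} J. Tits, \emph{Buildings of Spherical Type and Finite BN-Pairs}, Lecture Notes in Mathematics 386, Springer, 1974.

\bibitem{Tits83} J. Tits, Moufang octagons and the Ree groups of type ${}^2F_4$, \emph{Amer. J. Math.} 105 (1983), 539--594.

\bibitem{VMbook} H. Van Maldeghem, \emph{Generalized Polygons}, Monographs in Mathematics 93, Birkh\"auser, 1998.

\bibitem{VM98} H. Van Maldeghem, A geometric characterisation of the perfect Ree-Tits generalized octagons, \emph{Proc. London Math. Soc.} (3) 76 (1998), 203--256.

\end{thebibliography}

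\end{document}
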